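\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{A}{Theorem 4.4}
\newtheorem*{B}{Theorem 3.2}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Mappings with one-dimensional fibers]
{Dimension-raising theorem for mappings with one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an approximate selection theorem which puts no dimensional
restriction on the domain. We deduce that an upper semicontinuous
decomposition $G$ of a compactum $X$ into simple closed curves satisfies
$\dim X/G\le\dim X-1$. This answers a question of Daverman.
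More generally, let $f\colon X\to Y$ be a surjection of compacta whose fibers
are at most one-dimensional and have shapes of connected finite graphs. If the
first Betti number of the fibers takes at most $k+1$ values, then
$\dim Y\le\dim X+k$, and this bound is sharp. We also prove that every
cell-like mapping of metrizable spaces with at most one-dimensional fibers is
a hereditary shape equivalence.
\end{abstract}

\maketitle

\section{Introduction}

By the dimension-raising theorem of Hurewicz~\cite{H}, a finite-to-one
surjection of compacta $f\colon X\to Y$ satisfies
\[ \dim Y\le \dim X+k \]
whenever the number of points in $f^{-1}(y)$ takes at most $k+1$ values.
Mappings with connected fibers can behave much worse. Dranishnikov~\cite{Dr}
showed that a cell-like image of a finite-dimensional compactum can be
infinite-dimensional. By Dydak and Walsh~\cite{DyW}, the domain can even be
two-dimensional.

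For one-dimensional fibers Daverman~\cite{Da} asked whether
$\dim X/G\le\dim X$ for every upper semicontinuous decomposition $G$ of a
compactum $X$ into simple closed curves. Results on lowering of dimension by
open mappings with one-dimensional fibers go back to Dyer~\cite{Dy}. If $X$ is
an orientable $3$-manifold, then $X/G$ is a surface by a theorem of Daverman
and Walsh~\cite{DaW}.

We answer the question by proving an analogue of the Hurewicz theorem in which
circles are counted instead of points. By a {\it curve of finite type} we mean
a compactum of dimension $\le1$ having the shape of a connected finite graph.

\begin{A}
Let $f\colon X\to Y$ be a mapping of a finite-dimensional compactum $X$ onto a
compactum $Y$ whose fibers are curves of finite type. If the first Betti
number of $f^{-1}(y)$ takes at most $k+1$ values, then $\dim Y\le\dim X+k$.
If all these values are positive, then $\dim Y\le\dim X+k-1$.
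\end{A}

Thus a decomposition into simple closed curves always lowers finite dimension
(Corollary~\ref{corDav}). Both bounds are attained for every $k$
(Example~\ref{exsharp}).

The main difficulty is to show that $Y$ is finite-dimensional at all, and it
is already present for cell-like mappings. These are known not to raise
dimension if the image is countable-dimensional or, more generally, a
$C$-space (see Ancel~\cite{An}), or if the domain is a $3$-manifold
(Kozlowski and Walsh~\cite{KW}). Kozlowski, Row and Walsh treated
one-dimensional fibers in $3$-dimensional polyhedra; see the survey~\cite{MR}.
For one-dimensional fibers we need no assumption on the domain or the image.

\begin{B}
Let $f\colon X\to Y$ be a cell-like mapping of metrizable spaces with
$\dim f^{-1}(y)\le 1$ for all $y\in Y$. Then $f$ is a hereditary shape
equivalence and reflects extensions. In particular, $\dim Y\le\dim X$.
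\end{B}

By~\cite{DyW}, both theorems fail for two-dimensional fibers.

Section~\ref{S:sel} contains the selection result, Theorem~\ref{thmsel}.
Approximate selections are usually built over the skeleta of a nerve, with a
loss of control at each step (cf.~\cite{An},~\cite{SB}). This is where
restrictions on the domain come from. We use this method only up to the
$2$-skeleton. All higher simplices are filled in certain one-dimensional
quotient spaces, which are aspherical, so that the loss does not depend on the
dimension of the nerve. In Section~\ref{S:ce} a theorem of Levin~\cite{L} and
Valov~\cite{V} allows us to split a mapping into factors to which
Theorem~\ref{thmsel} applies. In Section~\ref{S:hur} we conclude that $Y$ is
finite-dimensional and obtain the exact bound from the Leray spectral
sequence. For the use of sheaves in dimension-raising theorems for
finite-to-one mappings see~\cite{SV}.

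We now fix the terminology. All spaces except nerves are metrizable, and
singlevalued mappings are continuous. A {\it perfect} mapping is a closed
surjection with compact fibers. A mapping is {\it light} on a compactum $C$ if
it is nonconstant on every nondegenerate subcontinuum of $C$.
A {\it finite graph} is a connected compact polyhedron of dimension $\le1$.
The wedge of $r$ circles is denoted by $R_r$, so $R_0$ is a point, and
$I=[0,1]$. In a normed space, $B(C,\varepsilon)$ is the open
$\varepsilon$-neighborhood of a set $C$.

We use the standard properties of mappings into an ANR. Sufficiently close
mappings are homotopic, and the homotopy extension theorem holds. A mapping of
a closed set extends over a neighborhood, and two mappings which are homotopic
on a closed set are homotopic on a neighborhood of it.

\begin{defin}
A mapping $u\colon P\to P'$ is a {\it shape equivalence} if it induces a
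bijection of homotopy classes $[P',L]\to[P,L]$ for every ANR $L$.
A perfect mapping $f\colon X\to Y$ is a {\it hereditary shape equivalence} if
$f\colon f^{-1}(A)\to A$ is a shape equivalence for every closed $A\subset Y$.
It is {\it cell-like} if this holds for all one-point sets $A$.
\end{defin}

So a compactum $C$ with $\dim C\le1$ is a curve of finite type if and only if
there is a shape equivalence $C\to R_r$ for some $r$. This $r$ is the first
Betti number of $C$, that is, the rank of the \v Cech group $H^1(C;\Z)$.
Finite graphs, tree-like continua and the Warsaw circle are examples.

\begin{defin}
A mapping $f\colon X\to Y$ {\it reflects extensions} if the following holds for
every closed $A\subset Y$, every ANR $L$ and every mapping
$\varphi\colon A\to L$: if $\varphi f\colon f^{-1}(A)\to L$ extends over $X$,
then $\varphi$ extends over $Y$.
\end{defin}

This property is preserved by compositions. Taking spheres for $L$, we see
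that it implies $\dim Y\le\dim X$.

\section{Selection theorem}\label{S:sel}

In this section $\Omega$ is an open subset of a normed space $E$, and
$F\colon Y\to\Omega$ is an upper semicontinuous multivalued mapping with
nonempty compact values. Its graph is $\Gamma_F=\{(y,e)\mid e\in F(y)\}$.
For $W\subset Y\times E$ and $U\subset Y$ we put
\[ W(U)=\{e\in E\mid (y,e)\in W \text{ for some } y\in U\}. \]
Covers consist of nonempty sets. The nerve of a cover $\omega$ is denoted by
$N_\omega$ and its $k$-skeleton by $N^{(k)}_\omega$. The vertices of
$N_\omega$ are the elements of $\omega$, and simplices are closed.

\begin{lem}\label{lemnbd}
Suppose that for every $z\in Y$ we are given an open neighborhood $V(z)$ of $z$
and an open set $O(z)\supset F(z)$ in $E$. Then there are an open neighborhood
$W$ of $\Gamma_F$ and an open cover $\omega$ of $Y$ such that for every
$U\in\omega$ there is $z\in Y$ with $U\subset V(z)$ and $W(U)\subset O(z)$.
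\end{lem}

\begin{proof}
Shrink $V(z)$ so that $F(V(z))\subset O(z)$. Take a locally finite open cover
$\omega=\{U_\alpha\}$ with $\overline{U_\alpha}\subset V(z_\alpha)$. The closed
sets $\overline{U_\alpha}\times(E\setminus O(z_\alpha))$ form a locally finite
family and miss $\Gamma_F$. Let $W$ be the complement of their union.
\end{proof}

Given a mapping $u\colon\Omega\to R$ to a finite graph, let
$p\colon\wt\Omega\to\Omega$ be the pullback of the universal covering of $R$.
For $O\subset\Omega$ we write $\wt O=p^{-1}(O)$.

\begin{lem}\label{lemcover}
Let $C\subset\Omega$ be a compactum such that $u|_C$ is a shape equivalence.
For every open set $O^+$ with $C\subset O^+\subset\Omega$ there is an open set
$O$ with $C\subset O\subset O^+$ such that $\wt O$ is path connected and every
loop in $\wt O$ is null-homotopic in $\wt O^+$.
\end{lem}

\begin{proof}
Let $O'\subset\Omega$ be any open neighborhood of $C$. It is an ANR, so the
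inclusion $C\to O'$ is homotopic to $\rho u|_C$ for some $\rho\colon R\to O'$.
Then $u\rho u|_C\simeq u|_C$, and hence $u\rho\simeq \mathrm{id}_R$. If $O'$ is
connected, it follows that $u_*\colon\pi_1(O')\to\pi_1(R)$ is onto, so
$\wt O'$ is path connected.

Now take such a mapping $\rho$ for $O'=O^+$. The identity of $O^+$ and $\rho u$
are homotopic in $O^+$ on some open neighborhood $O$ of $C$. Since $C$ has the
shape of $R$, it is connected, and we may assume that $O$ is connected. Then
$\wt O$ is path connected. If $\gamma$ is a loop in $\wt O$, then $up\gamma$ is
null-homotopic in $R$. So $p\gamma\simeq\rho up\gamma$ is null-homotopic in
$O^+$, and the null-homotopy lifts to $\wt O^+$.
\end{proof}

We call a mapping $h\colon N^{(k)}_\omega\to\Omega$ {\it $W$-small} if
$U\times h(\sigma)\subset W$ for every simplex $\sigma$ of $N^{(k)}_\omega$ and
every vertex $U$ of $\sigma$.

\begin{lem}\label{lemskel}
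Suppose that $u\colon\Omega\to R$ is a shape equivalence on every value of $F$,
and let $W$ be an open neighborhood of $\Gamma_F$. Then for every sufficiently
fine locally finite open cover $\omega$ of $Y$ there is a $W$-small mapping
$N^{(2)}_\omega\to\Omega$.
\end{lem}

\begin{proof}
We prove the following for $k=0,1,2$: for every $W$ and every sufficiently fine
$\omega$ there is $\wt h\colon N^{(k)}_\omega\to\wt\Omega$ such that $p\wt h$
is $W$-small.

Since $F(z)$ is compact, there are open sets $V(z)\ni z$ and
$O^+(z)\subset\Omega$ with $F(z)\subset O^+(z)$ and
$V(z)\times O^+(z)\subset W$. For $k=0$ let $\omega$ refine $\{V(z)\}$. For
each vertex $U$ choose $z$ with $U\subset V(z)$, and send $U$ to any point of
$\wt O^+(z)$.

Let $k=1$ or $2$. Choose $O(z)\subset O^+(z)$ by Lemma~\ref{lemcover}.
Lemma~\ref{lemnbd}, applied to $V(z)$ and $O(z)$, gives a neighborhood $W'$ and
a cover $\omega'$. Note that $W'\subset W$. Let $\omega$ be so fine that the
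star of each of its elements lies in an element of $\omega'$, and that there is
$\wt h\colon N^{(k-1)}_\omega\to\wt\Omega$ with $p\wt h$ being $W'$-small.

Consider a $k$-simplex $\sigma$. All its vertices are subsets of one element
$U'\in\omega'$. Take $z$ with $U'\subset V(z)$ and $W'(U')\subset O(z)$. Then
$\wt h(\partial\sigma)\subset\wt O(z)$, so $\wt h|_{\partial\sigma}$ extends to
a mapping of $\sigma$ into $\wt O^+(z)$. For every vertex $U$ of $\sigma$ we
get $U\times p\wt h(\sigma)\subset V(z)\times O^+(z)\subset W$.
\end{proof}

The next lemma replaces the induction over all remaining skeleta.

\begin{lem}\label{lemkey}
Let $\omega$ be a locally finite open cover of $Y$. Let
$h\colon N^{(2)}_\omega\to\Omega$ and $g\colon\Omega\to R'$ be mappings, where
$R'$ is a finite graph. For a simplex $\tau$ of $N_\omega$ put
$C_\tau=h(\tau\cap N^{(2)}_\omega)$. Let $\varepsilon_\tau>0$ be such that
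every continuum in $C_\tau$ on which $g$ is constant has diameter
$<\varepsilon_\tau$. Then there is a mapping $s\colon Y\to E$ such that for
every $y\in Y$ we have $s(y)\in B(C_\tau,\varepsilon_\tau)$ for some simplex
$\tau$ all of whose vertices contain $y$.
\end{lem}

\begin{proof}
Let $\kappa_\tau\colon C_\tau\to G_\tau$ be the monotone factor of
$g|_{C_\tau}$, that is, the quotient mapping which collapses each component of
each fiber of $g|_{C_\tau}$ to a point. The compactum $G_\tau$ admits a light
mapping to $R'$, so $\dim G_\tau\le1$. By the theorem of Curtis and
Fort~\cite{CF}, every mapping of a sphere of dimension $\ge2$ into such a
compactum is null-homotopic.

If $\sigma$ is a face of $\tau$, then $C_\sigma\subset C_\tau$ and each fiber
of $\kappa_\sigma$ lies in a fiber of $\kappa_\tau$. Hence there is a unique
mapping $j_\sigma^\tau\colon G_\sigma\to G_\tau$ with
$j_\sigma^\tau\kappa_\sigma=\kappa_\tau|_{C_\sigma}$. By uniqueness,
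$j_\sigma^\tau j_{\sigma'}^\sigma=j_{\sigma'}^\tau$ for
$\sigma'\subset\sigma\subset\tau$.

We construct mappings $s_\tau\colon\tau\to G_\tau$ such that
\begin{equation}\label{eqcoh}
 s_\tau|_\sigma=j_\sigma^\tau s_\sigma
 \quad\text{for every face $\sigma$ of $\tau$.}
\end{equation}
For $\dim\tau\le2$ put $s_\tau=\kappa_\tau h|_\tau$. Let $\dim\tau\ge3$, and
suppose that the mappings are defined for simplices of smaller dimension. The
mappings $j_\sigma^\tau s_\sigma$, where $\sigma$ is a proper face of $\tau$,
agree on common faces. They define a mapping $\partial\tau\to G_\tau$. Since
$\partial\tau$ is a sphere of dimension $\ge2$, this mapping has an extension
$s_\tau$ over $\tau$.

Let $\lambda\colon Y\to N_\omega$ be a canonical mapping, and let $\tau(y)$ be
the smallest simplex containing $\lambda(y)$. All vertices of $\tau(y)$ contain
$y$. For $y\in\lambda^{-1}(\tau)$ put
\[ K_\tau(y)=\kappa_\tau^{-1}\bigl(s_\tau(\lambda(y))\bigr). \]
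This is a nonempty continuum in $C_\tau$ of diameter $<\varepsilon_\tau$. Since
$\kappa_\tau$ is closed, the multivalued mapping $K_\tau$ is upper
semicontinuous on $\lambda^{-1}(\tau)$. For every $y\in Y$ choose a point
$a(y)\in K_{\tau(y)}(y)$. By~\eqref{eqcoh}, we have $a(y)\in K_\tau(y)$ for
every $\tau\supset\tau(y)$, and therefore
\begin{equation}\label{eqball}
 K_\tau(y)\subset B(a(y),\varepsilon_\tau).
\end{equation}

Fix $y$. For $y'$ in a small neighborhood of $y$, the simplex $\tau(y')$
contains $\tau(y)$ and takes only finitely many values $\tau$. Apply
\eqref{eqball} and the upper semicontinuity of $K_\tau$ to each of these
values. We obtain an open neighborhood $V_y$ of $y$ such that
\[ \|a(y')-a(y)\|<\varepsilon_{\tau(y')}\quad\text{for all } y'\in V_y. \]
Take a locally finite partition of unity $\{\psi_i\}$ on $Y$ with $\psi_i$
supported in $V_{y_i}$, and put $s(y)=\sum_i\psi_i(y)a(y_i)$. If $\psi_i(y)>0$,
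then $a(y_i)$ lies in the ball $B(a(y),\varepsilon_{\tau(y)})$. By convexity,
so does $s(y)$. Since $a(y)\in C_{\tau(y)}$, the lemma is proved.
\end{proof}

\begin{thm}\label{thmsel}
Let $Y$ be a metrizable space and $F\colon Y\to\Omega$ be an upper
semicontinuous compact-valued mapping. Let $u\colon\Omega\to R$ and
$g\colon\Omega\to R'$ be mappings to finite graphs. Suppose that on every value
of $F$ the mapping $u$ is a shape equivalence and $g$ is light. Then every open
neighborhood $W$ of $\Gamma_F$ in $Y\times E$ contains the graph of a
singlevalued mapping $s\colon Y\to E$.
\end{thm}

\begin{proof}
For $z\in Y$ choose an open neighborhood $V(z)$ and a number $\varepsilon(z)>0$
such that $V(z)\times B(F(z),2\varepsilon(z))\subset W$.

There is an open set $O(z)$ with
$F(z)\subset O(z)\subset\Omega\cap B(F(z),\varepsilon(z))$ such that every
continuum in $O(z)$ on which $g$ is constant has diameter $<\varepsilon(z)$.
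Indeed, otherwise there are continua $K_i\subset\Omega\cap B(F(z),1/i)$ of
diameter $\ge\varepsilon(z)$, with $g$ constant on each of them. The set
$F(z)\cup\bigcup_iK_i$ is compact. So a subsequence of $\{K_i\}$ converges in
the Hausdorff metric to a nondegenerate continuum in $F(z)$ on which $g$ is
constant. This is impossible, since $g$ is light on $F(z)$.

Apply Lemma~\ref{lemnbd} to $V(z)$ and $O(z)$ to obtain $W'$ and $\omega'$. By
Lemma~\ref{lemskel} there are a locally finite open cover $\omega$ refining
$\omega'$ and a $W'$-small mapping $h\colon N^{(2)}_\omega\to\Omega$.

For a simplex $\tau$ of $N_\omega$, let $U_\tau\ne\emptyset$ be the
intersection of its vertices. Then $C_\tau\subset W'(U_\tau)$. Since $U_\tau$
lies in an element of $\omega'$, there is a point $z_\tau$ with
$U_\tau\subset V(z_\tau)$ and $C_\tau\subset O(z_\tau)$. Thus
Lemma~\ref{lemkey} applies with $\varepsilon_\tau=\varepsilon(z_\tau)$ and
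gives a mapping $s$. For every $y\in Y$ there is $\tau$ such that
\[ (y,s(y))\in U_\tau\times B(C_\tau,\varepsilon_\tau)\subset
   V(z_\tau)\times B(F(z_\tau),2\varepsilon(z_\tau))\subset W. \qedhere \]
\end{proof}

\begin{cor}\label{correfl}
Let $f\colon X\to Y$ be a perfect mapping. Let $u\colon X\to R$ and
$g\colon X\to R'$ be mappings to finite graphs such that on every fiber of $f$
the mapping $u$ is a shape equivalence and $g$ is light. Then $f$ reflects
extensions.
\end{cor}

\begin{proof}
Let $A\subset Y$ be closed, $L$ be an ANR, and $\varphi\colon A\to L$ be a
mapping such that $\varphi f$ has an extension $\Phi\colon X\to L$. Embed $X$
as a closed subset in a normed space $E$. Extend $u$, $g$ and $\Phi$ over an
open neighborhood $\Omega$ of $X$. Let $\mathcal U$ be an open cover of $L$
such that $\mathcal U$-close mappings into $L$ are homotopic. The set
\[ W=\{(y,e)\in Y\times\Omega\mid y\notin A,\text{ or } \Phi(e)
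   \text{ and }\varphi(y)\text{ are $\mathcal U$-close}\} \]
is open and contains the graph of $F=f^{-1}$. By Theorem~\ref{thmsel}, it
contains the graph of a mapping $s$. Then $\Phi s$ is defined on all of $Y$,
and $\Phi s|_A\simeq\varphi$. Hence $\varphi$ extends over $Y$.
\end{proof}

\section{Cell-like mappings}\label{S:ce}

To remove the mapping $g$ from Corollary~\ref{correfl} we need two known facts.

The first is due to Levin~\cite{L} for compacta and to Valov~\cite{V} for
metrizable spaces: {\it if the fibers of a perfect mapping $f\colon X\to Y$
have dimension $\le n$, then some mapping $X\to I^{n+1}$ is light on every
fiber of $f$.} We use it for $n=1$.

The second is the monotone-light factorization of perfect
mappings~\cite[\S6.2]{E}. Let $f\colon X\to Y$ be perfect and let
$v\colon X\to R$ be a mapping to a finite graph. Then $(f,v)$ is a perfect
mapping onto its image. Factoring it, we obtain perfect mappings
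$f_1\colon X\to Z$ and $f_2\colon Z\to Y$ and a mapping $v'\colon Z\to R$ such
that
\begin{itemize}
\item $f=f_2f_1$ and $v=v'f_1$;
\item the fibers of $f_1$ are continua on which $f$ and $v$ are constant;
\item $v'$ is light on every fiber of $f_2$.
\end{itemize}
The space $Z$ is metrizable, being a perfect image of $X$. We call this the
{\it factorization of $f$ along $v$}.

\begin{lem}\label{lemsub}
Let $C$ be a compactum with $\dim C\le1$ and $u\colon C\to R$ be a shape
equivalence to a finite graph. Then every continuum $K\subset C$ on which $u$
is constant has the shape of a point.
\end{lem}

\begin{proof}
Since $K$ is connected and $\dim K\le1$, every mapping of $K$ to an ANR factors
up to homotopy through a finite graph $R'$. So it suffices to show that every
mapping $K\to R'$ is null-homotopic. Such a mapping extends over $C$, because
$\dim C\le1$ and $R'$ is a connected polyhedron. The extension is homotopic to
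$\psi u$ for some $\psi\colon R\to R'$, and $\psi u$ is constant on $K$.
\end{proof}

\begin{thm}\label{thmce}
Let $f\colon X\to Y$ be a cell-like mapping of metrizable spaces with
$\dim f^{-1}(y)\le 1$ for all $y\in Y$. Then $f$ is a hereditary shape
equivalence and reflects extensions. In particular, $\dim Y\le\dim X$.
\end{thm}

\begin{proof}
Call a cell-like mapping {\it special} if some mapping of its domain to $I$ is
light on all its fibers. By Corollary~\ref{correfl} with $R=R_0$, special
mappings reflect extensions.

{\it Claim.} Every special mapping $f\colon X\to Y$ is a hereditary shape
equivalence.

We first deduce the theorem from the claim. Take $(g_1,g_2)\colon X\to I^2$
light on the fibers of $f$, and let $f=f_2f_1$ be the factorization along
$g_1$. The mapping $f_1$ is cell-like by Lemma~\ref{lemsub} with $R=R_0$, and
$g_2$ is light on its fibers. So $f_1$ is special. By the claim,
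$f_1\colon f^{-1}(y)\to f_2^{-1}(y)$ is a shape equivalence for every $y$.
Hence $f_2$ is cell-like. It is special, since $g_1'$ is light on its fibers.
Both $f_1$ and $f_2$ are therefore hereditary shape equivalences which reflect
extensions, and so is their composition.

{\it Proof of the claim.}
The restriction of $f$ over a closed set is special, so it suffices to show
that $f$ is a shape equivalence. Let $L$ be an ANR.

Suppose that $\varphi_0,\varphi_1\colon Y\to L$ satisfy
$\varphi_0f\simeq\varphi_1f$. The mapping $f\times\mathrm{id}_I$ is special, so
it reflects extensions. Applying this to the closed set $Y\times\{0,1\}$, we
get $\varphi_0\simeq\varphi_1$.

Now let $\varphi\colon X\to L$ be given. Let $q\colon X\times I\to M$ be the
quotient mapping onto the mapping cylinder of $f$, which collapses each set
$f^{-1}(y)\times\{1\}$. It is perfect, so $M$ is metrizable. The fibers of $q$
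are points and copies of the fibers of $f$, and $q$ is special. Regard
$\varphi$ as a mapping of the closed subset $X\times\{0\}$ of $M$. Since
$\varphi q$ extends over $X\times I$, the mapping $\varphi$ has an extension
$\overline\varphi\colon M\to L$. Then $\overline\varphi q$ is a homotopy from
$\varphi$ to a mapping of the form $\psi f$. Thus $[Y,L]\to[X,L]$ is a
bijection.
\end{proof}

\begin{thm}\label{thmrefl}
Let $f\colon X\to Y$ be a perfect mapping with fibers of dimension $\le1$.
Suppose that a mapping $u\colon X\to R$ to a finite graph is a shape
equivalence on every fiber of $f$. Then $f$ reflects extensions. In particular,
$\dim Y\le\dim X$.
\end{thm}

\begin{proof}
Let $f=f_2f_1$, $u=u'f_1$ be the factorization along $u$. By
Lemma~\ref{lemsub}, the mapping $f_1$ is cell-like. By Theorem~\ref{thmce}, it
reflects extensions and restricts to a shape equivalence
$f^{-1}(y)\to f_2^{-1}(y)$ for every $y$. Hence $u'$ is a shape equivalence on
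every fiber of $f_2$. It is also light on these fibers. So $f_2$ reflects
extensions by Corollary~\ref{correfl}, with $u'$ in the role of both $u$
and~$g$.
\end{proof}

\section{Dimension-raising theorem}\label{S:hur}

In this section $f\colon X\to Y$ is a surjection of compacta whose fibers
$X_y=f^{-1}(y)$ are curves of finite type, and $b(y)$ is the first Betti number
of $X_y$.

\begin{lem}\label{lemstrat}
For every $r\ge0$ the set $\{y\mid b(y)\ge r\}$ is a countable union of compact
sets $A$, each of which admits a mapping $u\colon f^{-1}(A)\to R_r$ such that
\begin{enumerate}
\item $u^*\colon H^1(R_r;\Z)\to H^1(X_y;\Z)$ is injective for every $y\in A$;
\item $u|_{X_y}$ is a shape equivalence for every $y\in A$ with $b(y)=r$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a mapping $u\colon X_y\to R_r$ {\it deficient} if it is homotopic to a
composition $\varphi'w'$, where $w'\colon X_y\to R'$ is a mapping to a finite
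graph and $\varphi'\colon R'\to R_r$ is not surjective on fundamental groups.
Otherwise call $u$ {\it full}.

Fix a shape equivalence $w\colon X_y\to R_{b(y)}$ and write
$u\simeq\varphi w$. Then $u$ is full if and only if $\varphi_*$ is surjective on
fundamental groups. Necessity is clear. For sufficiency, let
$u\simeq\varphi'w'$ and write $w'\simeq\psi w$. Then
$\varphi\simeq\varphi'\psi$, so $\varphi'_*$ is surjective if $\varphi_*$ is.

It follows that a full mapping $X_y\to R_r$ exists if and only if $b(y)\ge r$,
and that a full mapping is injective on $H^1$. If $b(y)=r$ and $u$ is full,
then $\varphi_*$ is an isomorphism, because finitely generated free groups are
Hopfian. In this case $\varphi$ is a homotopy equivalence and $u$ is a shape
equivalence.

Let $V$ run over the closures of the elements of a countable base of $Y$. For
each $V$ let $u$ run over a countable dense set of mappings
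$f^{-1}(V)\to R_r$. Put
\[ A(V,u)=\{y\in V\mid u|_{X_y}\text{ is full}\}. \]
This set is closed. Indeed, if $u|_{X_y}\simeq\varphi'w'$ is deficient, then
$w'$ and the homotopy extend over a neighborhood of $X_y$ in $f^{-1}(V)$. This
neighborhood contains $X_{y'}$ for all $y'\in V$ close to $y$, so $u$ is
deficient on these fibers as well.

The sets $A(V,u)$ lie in $\{b\ge r\}$ and satisfy (1) and (2). If $b(y)\ge r$,
then a full mapping on $X_y$ extends over $f^{-1}(V)$ for some $V\ni y$. The
extension is homotopic to one of the chosen mappings $u$, and $y\in A(V,u)$.
\end{proof}

\begin{thm}\label{thmfin}
If $\dim X\le n$, then $\dim\{y\mid b(y)=r\}\le n$ for every $r$. Consequently,
$Y$ is countable-dimensional, and it is finite-dimensional if $b$ is bounded.
\end{thm}

\begin{proof}
Put $S=\{y\mid b(y)=r\}$, and let $A$ be one of the sets from
Lemma~\ref{lemstrat}. Theorem~\ref{thmrefl} applies to the perfect mapping
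$f^{-1}(A\cap S)\to A\cap S$ and gives $\dim(A\cap S)\le n$. The sets $A\cap S$
are closed in $S$ and cover it. So $\dim S\le n$ by the countable sum theorem.
The last assertion follows from the Menger--Urysohn addition theorem.
\end{proof}

We use sheaf cohomology with compact supports~\cite{Br}. On a locally compact
separable metrizable space $P$ it commutes with direct limits of sheaves and
vanishes in degrees $>\dim P$. By Alexandroff's theorem, a compactum of finite
dimension $m$ contains an open set $U$ with $H^m_c(U;\Z)\ne0$.

\begin{lem}\label{lemsupp}
Let $\mathcal G$ be a sheaf of abelian groups on a compactum $Y$ whose stalks
vanish outside a set $T$ with $\dim T\le d$. Then $H^q_c(U;\mathcal G)=0$ for
every open $U\subset Y$ and every $q>d$.
\end{lem}

\begin{proof}
The sheaf $\mathcal G$ is the direct limit of its subsheaves generated by
finitely many local sections. Each of them has a finite filtration whose
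quotients are generated by one local section and vanish outside $T$. So we may
assume that $\mathcal G$ is generated by one section over an open set. The
support $P$ of this section is locally closed in $Y$ and lies in $T$. The sheaf
$\mathcal G$ is the extension by zero of $\mathcal G|_P$. Hence
$H^q_c(U;\mathcal G)=H^q_c(U\cap P;\mathcal G|_P)=0$ for $q>d$.
\end{proof}

\begin{thm}\label{thmHur}
Let $f\colon X\to Y$ be a mapping of a finite-dimensional compactum $X$ onto a
compactum $Y$ whose fibers are curves of finite type. If the first Betti
number of $f^{-1}(y)$ takes at most $k+1$ values, then $\dim Y\le\dim X+k$.
If all these values are positive, then $\dim Y\le\dim X+k-1$.
\end{thm}

\begin{proof}
Let $\dim X\le n$. By Theorem~\ref{thmfin}, the space $Y$ is
finite-dimensional.

The stalk at $y$ of the $q$-th Leray sheaf of $f$ is $H^q(X_y;\Z)$. The fibers
are connected and at most one-dimensional, so this sheaf is the constant sheaf
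$\Z$ for $q=0$ and is zero for $q\ge2$. Denote the first Leray sheaf by
$\mathcal H$. For an open set $U\subset Y$ the Leray spectral
sequence~\cite[Chapter~IV]{Br} reduces to the exact sequence
\begin{multline}\label{eqLeray}
 \dots\to H^{q+1}_c(f^{-1}(U);\Z)\to H^{q}_c(U;\mathcal H)\\
 \to H^{q+2}_c(U;\Z)\to H^{q+2}_c(f^{-1}(U);\Z)\to\dots
\end{multline}

First we prove by induction on $k$ that $\dim Y\le n+k-1$ if $b$ takes its
values in a set of $k+1$ positive integers. Let $r$ be the least of these
integers. By Lemma~\ref{lemstrat} and the countable sum theorem, we may assume
that $Y$ is one of the sets $A$ of that lemma. Then $u\colon X\to R_r$ induces
a homomorphism from the constant sheaf $H^1(R_r;\Z)=\Z^r$ to $\mathcal H$. By
properties (1) and (2) we get an exact sequence
\[ 0\to\Z^r\to\mathcal H\to\mathcal G\to0, \]
in which the stalks of $\mathcal G$ vanish outside $T=\{b\ge r+1\}$. If $k=0$,
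then $\mathcal G=0$. If $k\ge1$, then $T$ is $\sigma$-compact by
Lemma~\ref{lemstrat}, and $b$ takes at most $k$ values on it. So
$\dim T\le n+k-2$ by the inductive hypothesis and the countable sum theorem.

Suppose that $m=\dim Y\ge n+k$, and take $U$ with $H^m_c(U;\Z)\ne0$. By
Lemma~\ref{lemsupp}, $H^{m-1}_c(U;\mathcal G)=0$. Hence the nonzero group
$H^m_c(U;\Z^r)$ embeds in $H^m_c(U;\mathcal H)$. On the other hand,
$H^{m+1}_c(f^{-1}(U);\Z)=0$ and $H^{m+2}_c(U;\Z)=0$ for dimensional reasons. So
\eqref{eqLeray} gives $H^m_c(U;\mathcal H)=0$. This contradiction completes the
induction.

It remains to consider the case when $0$ is one of the values of $b$. The
stalks of $\mathcal H$ vanish outside the $\sigma$-compact set $T=\{b\ge1\}$.
If $k=0$, then $\mathcal H=0$. If $k\ge1$, then $\dim T\le n+k-2$ by the first
part of the proof. Suppose that $m=\dim Y>n+k$. For every open $U$ we have
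$H^{m-2}_c(U;\mathcal H)=0$ by Lemma~\ref{lemsupp}, and
$H^m_c(f^{-1}(U);\Z)=0$ since $m>n$. So \eqref{eqLeray} gives $H^m_c(U;\Z)=0$
for all $U$, contrary to Alexandroff's theorem.
\end{proof}

\begin{cor}\label{corDav}
Let $G$ be an upper semicontinuous decomposition of a compactum $X$ into simple
closed curves. Then $\dim X/G\le\dim X-1$. The same holds for every
$\sigma$-compact metrizable space $X$, in particular for a separable manifold.
\end{cor}

\begin{proof}
We may assume that $X$ is finite-dimensional. The quotient mapping is perfect,
so $X/G$ is metrizable and is a countable union of compacta with compact
preimages. Apply Theorem~\ref{thmHur} with $k=0$ over each of them, and then
the countable sum theorem.
\end{proof}

\begin{ex}\label{exsharp}
Both bounds in Theorem~\ref{thmHur} are attained for every $k\ge0$ and every
value $n\ge1$ of $\dim X$.

Let $c\colon D\to I$ be the standard at most two-to-one mapping of the Cantor
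set onto $I$. Let $J$ be an arc or a circle, with distinct points
$\theta_1,\dots,\theta_l$ on it. In $D^l\times J$, collapse each closed set
$D^l\times\{\theta_i\}$ onto $D^{i-1}\times I\times D^{l-i}$ by applying $c$ to
the $i$-th coordinate. The resulting compactum $X$ is one-dimensional by the
countable sum theorem. The mapping $c^l$ induces a surjection
$f\colon X\to I^l$.

Suppose that exactly $j$ coordinates of a point $y\in I^l$ have two preimages
under $c$. Then $X_y$ consists of $2^j$ copies of $J$, indexed by the vertices
of a $j$-cube, with one pair of points identified for each edge of the cube.
So $X_y$ is a finite graph, and
\[ b(y)=1-2^j\chi(J)+j2^{j-1},\qquad 0\le j\le l. \]
If $J$ is a circle and $l=k$, then $b$ takes the $k+1$ positive values
$1,2,5,\dots$, and $\dim I^l=\dim X+k-1$. If $J$ is an arc and $l=k+1$, then
$j=0$ and $j=1$ both give $b=0$. So $b$ takes the $k+1$ values $0,1,5,\dots$,
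and $\dim I^l=\dim X+k$. For $n>1$, multiply $f$ by the identity of $I^{n-1}$.
\end{ex}

\end{document}
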